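\documentclass[11pt]{article}
\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\KSeg}{\rmK^{\mathrm{Seg}}}
\newcommand{\KEM}{\rmK^{\mathrm{EM}}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
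\newtheorem{remark}[theorem]{Remark}

\title{\bf Assembly maps for Lawvere theories\\ from Cartesian products of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Bohmann and Szymik generalized Loday's assembly maps by constructing products in the algebraic K-theory of Lawvere theories. We give a short, direct proof of their theorem. The K-theory spectrum is modelled by families of disjoint finite sets, and the product is the Cartesian product of these sets. This one formula is strictly associative, unital, and symmetric, so that no multicategories, coherence theorems, or $\infty$--categories are needed.

\section{Introduction}

Loday's assembly map~\cite{Loday}
\begin{equation}\label{eq:Loday}
\rmK(\bbZ)\wedge\Sigma^\infty_+(\mathrm{B}G)\longrightarrow\rmK(\bbZ G)
\end{equation}
relates the homology of a group $G$ to the K-theory of its group ring. Bohmann and Szymik observed that each of the three spectra in~\eqref{eq:Loday} is the K-theory of a Lawvere theory, and they obtained the map as one case of the following result~\cite[Thm.~1.1, Thm.~3.6, Cor.~3.10]{BS}. We write $T_r$ for the free model of a theory $T$ on $r$ generators.

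\begin{theorem}\label{thm:main}
Let $S$ and $T$ be Lawvere theories with Kronecker product $S\otimes T$. There is a morphism of spectra
\[
\rmK(S)\wedge\rmK(T)\longrightarrow\rmK(S\otimes T),
\]
natural in both theories, that sends $[S_m]\otimes[T_n]$ to $[(S\otimes T)_{mn}]$ on $\pi_0$. These morphisms make $\rmK$ a lax symmetric monoidal functor from Lawvere theories to symmetric spectra.
\end{theorem}

The proof in~\cite{BS} feeds a bilinear functor into the multiplicative K-theory machine of Elmendorf and Mandell~\cite{EM1}. For the last assertion, it passes through a symmetric monoidal category of modules in based multicategories~\cite{EM2,JY}. Another approach, valid up to coherent homotopy, is offered by the multiplicativity theorem of Gepner, Groth, and Nikolaus~\cite[Thm.~8.6]{GGN} and Berman's $\infty$--categorical treatment of Kronecker products~\cite{Berman}. In both cases, a general theory of products on infinite loop spaces does most of the work.

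In this article, we write the product down. The obstacle to doing so in Segal's construction is that its objects come with a chosen direct sum for every subset of an index set, whereas a product of two such objects supplies these sums only for rectangular subsets (see~\cite[Sec.~4]{EM1}). Free models on \emph{disjoint} sets of generators need no such choices: their sum is free on the union. We therefore build the $n$--th space of $\rmK(T)$ from families $(A_x)$ of disjoint finite subsets of $\bbN^n$, indexed by the points $x$ of the $n$--sphere, and multiply them by the rule
\[
(A_x)\cdot(B_y)=(A_x\times B_y).
\]
As in~\cite{BS}, the spectrum $\rmK(T)$ is thus a variant of Segal's. Proposition~\ref{prop:comparison} gives a natural equivalence between the two. The only results on K-theory that enter the proof are Segal's additive ones.

The additive part of this construction is due to Schwede~\cite{Schwede:global}. Our $\rmK(T)$ is essentially his K-theory spectrum for the `parsummable' category of free models on finite subsets of~$\bbN$. Both the disjoint supports and the use of $\bbN^n$ in level $n$ come from there, and a similar device appears in the configuration space model for connective topological K-theory~\cite{Schwede:book}. Schwede also states, without proof, that his spectrum for a commutative ring admits a strictly commutative multiplication~\cite[Sec.~10]{Schwede:global}. What we add is the product for arbitrary Lawvere theories, its verification, and a direct comparison with Segal's spectrum that respects products. None of the results of~\cite{Schwede:global} are needed.

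Section~\ref{sec:theories} fixes notation and proves one lemma on Kronecker products. Section~\ref{sec:mult} contains the construction and the proof of Theorem~\ref{thm:main}, followed by remarks on the relation to~\cite{BS}. Section~\ref{sec:assembly} records the consequences for ring spectra and assembly.

\section{Lawvere theories and their algebraic K-theory}\label{sec:theories}

We recall the objects that occur in Theorem~\ref{thm:main}. The only departure from the usual conventions is that we allow any finite set as a set of generators.

\subsection{Lawvere theories}

Let $\bfE$ be the category of the sets $\underline r=\{1,\dots,r\}$, for $r\geqslant0$, and all functions between them. A \emph{Lawvere theory} $T$ is a category $\bfF_T$ with a functor $\bfE\to\bfF_T$, written $\underline r\mapsto T_r$, that is bijective on objects and preserves finite sums. Morphisms of theories are functors under $\bfE$. The initial theory $E$ has $\bfF_E=\bfE$.

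Number the elements of each finite set once and for all, and define a \emph{$T$--map} $A\to A'$ between finite sets to be a morphism $T_{|A|}\to T_{|A'|}$. In other words, it is a homomorphism between the free models on $A$ and $A'$. Every function gives a $T$--map, so we can \emph{relabel} $T$--maps along bijections of their sources and targets.

Disjoint unions are sums for $T$--maps. Hence, given finitely many $T$--maps $f_i\colon A_i\to A_i'$ with pairwise disjoint sources and pairwise disjoint targets, there is a unique $T$--map
\[
\bigsqcup_i f_i\colon\bigcup_iA_i\longrightarrow\bigcup_iA_i'
\]
that commutes with the inclusions and the $f_i$. No order on the indices is involved. By uniqueness, this operation is compatible with composition, regrouping of the indices, relabelling, and morphisms of theories. For a $T$--map $f\colon A\to A'$ and a finite set $B$, let $f\times B\colon A\times B\to A'\times B$ be the sum of the copies of $f$ on the slices $A\times\{b\}$. Define $B\times f$ similarly.

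\begin{definition}
The \emph{Kronecker product} is the universal theory with morphisms $S\to S\otimes T\leftarrow T$ such that the images of all $S$--maps $f\colon A\to A'$ and $T$--maps $g\colon B\to B'$ satisfy
\begin{equation}\label{eq:Kronecker}
(A'\times g)\circ(f\times B)=(f\times B')\circ(A\times g).
\end{equation}
We denote this $(S\otimes T)$--map by $f\otimes g\colon A\times B\to A'\times B'$.
\end{definition}

This is the definition in~\cite{BS}, relabelled from the sets $\underline r$ to all finite sets. It gives a symmetric monoidal structure with unit $E$, whose associativity, symmetry, and unit isomorphisms are those compatible with the morphisms from the factors~\cite[Prop.~3.3]{HP}. We suppress these isomorphisms from the notation.

\begin{lemma}\label{lem:tensor}
The operation $(f,g)\mapsto f\otimes g$ has the following properties.
\begin{enumerate}
\item[\upshape(a)] It preserves identities and composition, and it commutes with morphisms of theories and with relabelling.
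\item[\upshape(b)] We have $(\bigsqcup_if_i)\otimes(\bigsqcup_jg_j)=\bigsqcup_{i,j}f_i\otimes g_j$.
\item[\upshape(c)] After relabelling along the canonical bijections between Cartesian products, we have
\[
(f\otimes g)\otimes h=f\otimes(g\otimes h),\qquad f\otimes g=g\otimes f,\qquad \id_{\mathrm{pt}}\otimes f=f=f\otimes\id_{\mathrm{pt}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operations $-\times B$ and $A\times-$ are functors that commute with morphisms of theories. Applying~\eqref{eq:Kronecker} to the middle two of the four factors of $(f'\otimes g')\circ(f\otimes g)$ turns it into $(f'\circ f)\otimes(g'\circ g)$. For functions, the operation is the Cartesian product, so compatibility with relabelling is a case of this identity.

(b) Let $f\colon A\to A'$ and $g\colon B\to B'$ be the two sums on the left. Regrouping gives $f\times B=\bigsqcup_{i,j}f_i\times B_j$ and $A'\times g=\bigsqcup_{i,j}A_i'\times g_j$. Now compose.

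(c) For $h\colon C\to C'$, both triple products are $(A'\times B'\times h)\circ(A'\times g\times C)\circ(f\times B\times C)$. Swapping the coordinates takes the left side of~\eqref{eq:Kronecker} to $(g\times A')\circ(B\times f)$, which is the right side of~\eqref{eq:Kronecker} for $g\otimes f$. Finally, $\mathrm{pt}\times f$ and $f\times\mathrm{pt}$ are single copies of $f$.
\end{proof}

\subsection{Algebraic K-theory}

Spectra are symmetric spectra of simplicial sets~\cite{HSS}. The sphere $\rmS^n$ is the $n$--fold smash power of $\rmS^1=\Delta^1/\partial\Delta^1$, and we write the structure maps $\rmS^1\wedge M_n\to M_{1+n}$ of a spectrum as $s\wedge a\mapsto s\cdot a$. Let $\chi_{p,q}\in\Sigma_{p+q}$ move the first $p$ coordinates past the last $q$. By the definition of the smash product~\cite[Sec.~2.2]{HSS}, a morphism $M\wedge N\to P$ is a family of $(\Sigma_p\times\Sigma_q)$--equivariant maps $M_p\wedge N_q\to P_{p+q}$, written $a\wedge b\mapsto a\cdot b$, with
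\begin{equation}\label{eq:bimorphism}
(s\cdot a)\cdot b=s\cdot(a\cdot b)\qquad\text{and}\qquad a\cdot(s\cdot b)=(\chi_{1,p}\times\id_q)\bigl(s\cdot(a\cdot b)\bigr).
\end{equation}
A morphism that is a weak equivalence in all positive levels is a stable equivalence~\cite[Thm.~3.1.11]{HSS}.

Let $\bfG$ be a functor from finite pointed sets to groupoids such that $\bfG(\ast)$ is trivial. We write $\bfG(\rmS^n)$ for the pointed simplicial set whose $k$--simplices are the $k$--simplices of the nerve of $\bfG(\rmS^n_k)$. This is the diagonal of a bisimplicial set. Therefore, a natural transformation $\bfG\to\bfG'$ that consists of equivalences of groupoids induces weak equivalences $\bfG(\rmS^n)\to\bfG'(\rmS^n)$~\cite[Ch.~IV]{GJ}.

The K-theory of $T$ is that of the groupoid $\bfF_T^\times$ of isomorphisms in $\bfF_T$, which is permutative under the block sum $T_r\oplus T_s=T_{r+s}$. We recall Segal's construction~\cite[Sec.~2]{Segal} in the form given in~\cite{May} and~\cite[Sec.~4]{EM1}. For a finite pointed set $X$, put $X^\circ=X\setminus\{\ast\}$. An object of the groupoid $\Seg_T(X)$ consists of objects $C_I$ of $\bfF_T^\times$ for all $I\subseteq X^\circ$, with $C_\emptyset=T_0$, and isomorphisms
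\[
\rho_{I,J}\colon C_I\oplus C_J\longrightarrow C_{I\cup J}
\]
for disjoint $I$ and $J$ that are unital, associative, and symmetric. A morphism is a family of isomorphisms $C_I\to C_I'$ that commute with the $\rho_{I,J}$. A pointed map $\phi$ acts by $(\phi_*C)_J=C_{\phi^{-1}(J)}$. Evaluation on singletons is an equivalence of groupoids
\begin{equation}\label{eq:special}
\Seg_T(X)\longrightarrow\prod_{x\in X^\circ}\bfF_T^\times.
\end{equation}
Segal's spectrum has $\KSeg(T)_n=\Seg_T(\rmS^n)$, with $s\cdot a$ the image of $a$ under $x\mapsto s\wedge x$. Its group $\pi_0$ is the Grothendieck group of $\bfF_T^\times$, which is generated by the class of the vertex $T_1$ in level~$0$.

\section{Multiplicative structure}\label{sec:mult}

We first define the model and state its two properties: it is multiplicative, and it is equivalent to Segal's. The proofs come afterwards.

\begin{definition}\label{def:C}
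Let $U$ be a set and $X$ a finite pointed set. An object of the groupoid $\bfC_T(U,X)$ is a family $A=(A_x)_{x\in X^\circ}$ of pairwise disjoint finite subsets of $U$. A morphism $f\colon A\to A'$ is a family of invertible $T$--maps $f_x\colon A_x\to A_x'$. A pointed map $\phi\colon X\to Y$ acts by
\[
(\phi_*A)_y=\bigcup_{\phi(x)=y}A_x,\qquad(\phi_*f)_y=\bigsqcup_{\phi(x)=y}f_x\qquad(y\in Y^\circ).
\]
Injections $U\to V$ act by relabelling, and morphisms of theories act on the $f_x$.
\end{definition}

By the properties of $\bigsqcup$, these three actions are strictly functorial and commute with each other. The base point is the family of empty sets. Its only automorphism is the identity.

\begin{definition}\label{def:K}
Let $\bbN=\{0,1,2,\dots\}$. The spectrum $\rmK(T)$ has
\[
\rmK(T)_n=\bfC_T(\bbN^n,\rmS^n),
\]
where $\Sigma_n$ permutes the coordinates of $\bbN^n$ and of $\rmS^n$ simultaneously. The simplex $s\cdot a$ is the image of $a$ under the maps $u\mapsto(0,u)$ and $x\mapsto s\wedge x$.
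\end{definition}

The iterated structure maps $\rmS^p\wedge\rmK(T)_n\to\rmK(T)_{p+n}$ are $(\Sigma_p\times\Sigma_n)$--equivariant because $\Sigma_p$ fixes $(0,\dots,0)\in\bbN^p$. So this is a symmetric spectrum, and it is functorial in $T$. Let $e_T\in\rmK(T)_0$ be the vertex given by the one-point set $\bbN^0$.

\begin{theorem}\label{thm:lax}
The functor $\rmK$ is lax symmetric monoidal. Its unit $\bbS\to\rmK(E)$ is given by $e_E$, and its product satisfies $e_S\cdot e_T=e_{S\otimes T}$.
\end{theorem}

\begin{proposition}\label{prop:comparison}
There are stable equivalences
\[
\rmK(T)\longleftarrow\rmK^{<}(T)\longrightarrow\KSeg(T),
\]
natural in $T$, under which the class of $e_T$ corresponds to $[T_1]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:comparison}, the functor $\rmK$ is the algebraic K-theory of Lawvere theories. Theorem~\ref{thm:lax} provides the natural, lax symmetric monoidal product and shows that it sends $[S_1]\otimes[T_1]$ to $[(S\otimes T)_1]$. The formula on $\pi_0$ follows by bilinearity, as $[T_n]=n[T_1]$.
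\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
Since $(X\wedge Y)^\circ=X^\circ\times Y^\circ$, we can define
\begin{equation}\label{eq:product}
\bfC_S(U,X)\times\bfC_T(V,Y)\longrightarrow\bfC_{S\otimes T}(U\times V,X\wedge Y)
\end{equation}
on objects and morphisms by
\[
(A\cdot B)_{x\wedge y}=A_x\times B_y,\qquad(f\cdot g)_{x\wedge y}=f_x\otimes g_y.
\]
The sets $A_x\times B_y$ are pairwise disjoint. By Lemma~\ref{lem:tensor}(a), this is a functor that is natural in $S$, $T$, $U$, and $V$. It is natural in $X$ and $Y$ as well. Indeed, the fibre of $\phi\wedge\psi$ over a non-base point $x'\wedge y'$ is $\phi^{-1}(x')\times\psi^{-1}(y')$. So naturality on objects says that Cartesian products distribute over unions, and naturality on morphisms is Lemma~\ref{lem:tensor}(b). If one factor is the base point, then so is the product.

Take $U=\bbN^p$, $V=\bbN^q$, $X=\rmS^p_k$, $Y=\rmS^q_k$, and pass to $k$--simplices of the nerves. By naturality, we obtain $(\Sigma_p\times\Sigma_q)$--equivariant simplicial maps
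\[
\rmK(S)_p\wedge\rmK(T)_q\longrightarrow\rmK(S\otimes T)_{p+q},\qquad a\wedge b\longmapsto a\cdot b,
\]
that are natural in $S$ and $T$. They satisfy $e_S\cdot e_T=e_{S\otimes T}$ and
\begin{equation}\label{eq:axioms}
(a\cdot b)\cdot c=a\cdot(b\cdot c),\qquad b\cdot a=\chi_{p,q}(a\cdot b),\qquad e_E\cdot a=a=a\cdot e_E.
\end{equation}
For the middle identity, note that $\chi_{p,q}$ sends the index $x\wedge y$ to $y\wedge x$ and relabels $A_x\times B_y$ as $B_y\times A_x$. All three identities are then evident on objects, and on morphisms they are Lemma~\ref{lem:tensor}(c).

It remains to check~\eqref{eq:bimorphism}. The simplex $t=s\cdot e_E$ of $\rmK(E)_1$ consists of the set $\{0\}$ at the index $s$, with identity morphisms; it is the base point if $s$ is. Hence $s\cdot a=t\cdot a$ for all $a$, and~\eqref{eq:axioms} gives
\[
(t\cdot a)\cdot b=t\cdot(a\cdot b),\qquad a\cdot(t\cdot b)=(a\cdot t)\cdot b=\bigl(\chi_{1,p}(t\cdot a)\bigr)\cdot b=(\chi_{1,p}\times\id_q)\bigl(t\cdot(a\cdot b)\bigr).
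\]
We therefore have a morphism $\rmK(S)\wedge\rmK(T)\to\rmK(S\otimes T)$. Morphisms out of smash products are determined by their values on tuples of simplices, so the identities~\eqref{eq:axioms} are the three axioms for a lax symmetric monoidal functor.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Let $\bfC_T^<(U,X)$ be the groupoid whose objects are the objects $A$ of $\bfC_T(U,X)$ together with a total order on $\bigcup_xA_x$, and whose morphisms are those of $\bfC_T(U,X)$, with no condition on the orders. Pointed maps restrict the order, and injections transport it. Definition~\ref{def:K} then yields a spectrum with $\rmK^<(T)_n=\bfC^<_T(\bbN^n,\rmS^n)$. Forgetting the order is an equivalence of groupoids, and so it induces a level equivalence $\rmK^<(T)\to\rmK(T)$.

Next, we define a functor
\[
\nu\colon\bfC^<_T(U,X)\longrightarrow\Seg_T(X).
\]
For $I\subseteq X^\circ$, number the elements of $A_I=\bigcup_{x\in I}A_x$ in increasing order, and put $\nu(A)_I=T_{|A_I|}$. Let $\rho_{I,J}$ be the permutation whose two blocks are the inclusions of $A_I$ and $A_J$ into $A_{I\cup J}$, written in these numberings. Each axiom for $\rho$ compares two permutations that express the same inclusions, so it holds. On morphisms, let $\nu(f)_I$ be $\bigsqcup_{x\in I}f_x$, written in the same numberings. These maps commute with the $\rho_{I,J}$ by regrouping.

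The functor $\nu$ is natural in $T$. It is natural in $X$ because $(\phi_*A)_J=A_{\phi^{-1}(J)}$ as ordered sets. It is unchanged by injections $U\to V$, because these preserve the numberings. Thus, it induces a natural morphism $\rmK^<(T)\to\KSeg(T)$ of symmetric spectra. The composite of $\nu$ with the equivalence~\eqref{eq:special} is fully faithful by Definition~\ref{def:C}. If $U$ is infinite, the composite is also surjective on objects, since $U$ contains disjoint finite subsets of any prescribed sizes. So $\nu$ is an equivalence for $U=\bbN^n$ with $n\geqslant1$, and $\rmK^<(T)\to\KSeg(T)$ is a weak equivalence in all positive levels.

Finally, the vertex $e_T$ has a unique order, and $\nu$ sends it to $T_1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The following two remarks are not used in it.

\begin{remark}\label{rem:same}
The product above is the one constructed in~\cite{BS}. That paper uses the Elmendorf--Mandell spectrum $\KEM(T)$, which is built from systems indexed by tuples $(I_1,\dots,I_n)$ of subsets. The equivalence $\KSeg(T)\to\KEM(T)$ of~\cite[Sec.~4]{EM1} restricts a system to the subsets $I_1\times\dots\times I_n$. The product of two systems is formed by applying $\otimes$ entry by entry, with $\underline m\times\underline n$ numbered lexicographically and with the canonical distributivity bijections.

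Ordering Cartesian products lexicographically lifts~\eqref{eq:product} to $\bfC^<$. The relations~\eqref{eq:bimorphism} persist, since a one-point factor does not affect the order. For rectangular $I$ and $J$, we have $(A\cdot B)_{I\times J}=A_I\times B_J$ with the lexicographic order. The morphisms on this set are the tensor products of those on $A_I$ and $B_J$, by Lemma~\ref{lem:tensor}(b), and the maps $\rho$ express inclusions in both descriptions. Hence, both of the stable equivalences $\rmK\leftarrow\rmK^<\to\KEM$ commute strictly with the products.
\end{remark}

\begin{remark}\label{rem:strict}
The choice of model matters for the last assertion of Theorem~\ref{thm:main}. In~\cite[Cor.~3.10]{BS}, strict symmetry is stated for $\KEM$, but the product given there is symmetric only up to homotopy. In level $0$, for $S=T=E$, it is induced by the homomorphisms $\Sigma_m\times\Sigma_n\to\Sigma_{mn}$. For the transposition $\tau\in\Sigma_2$, the permutations $\tau\otimes\id=(13)(24)$ and $\id\otimes\tau=(12)(34)$ are conjugate but not equal. This does not affect the existence or naturality of that product. In our model, the conjugating permutation is supplied by the action of $\chi_{p,q}$ on $\bbN^{p+q}$, and the symmetry is strict.
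\end{remark}

\section{Monoids and assembly}\label{sec:assembly}

We end with the two formal consequences of multiplicativity that are drawn in~\cite[Secs.~4 and~5]{BS}.

\begin{corollary}
Let $R$ be a commutative monoid in Lawvere theories, such as the theory of modules over a commutative ring. Then $\rmK(R)$ is a commutative symmetric ring spectrum. For every theory $T$, the product $\rmK(R)\wedge\rmK(T)\to\rmK(R\otimes T)$ is the unique $\rmK(R)$--linear extension of the morphism induced by $T\to R\otimes T$.
\end{corollary}

\begin{proof}
A lax symmetric monoidal functor preserves commutative monoids and their modules, and $R\otimes T$ is an $R$--module. The product is $\rmK(R)$--linear by associativity. Its source is the free $\rmK(R)$--module on $\rmK(T)$. By naturality and unitality, its restriction $b\mapsto e_R\cdot b$ to $\rmK(T)$ is induced by $T\cong E\otimes T\to R\otimes T$.
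\end{proof}

\begin{example}
If $R$ is the theory of abelian groups, this is the assembly map $\rmK(\bbZ)\wedge\rmK(T)\to\rmK(\bbZ\otimes T)$ of Bohmann and Szymik, by Remark~\ref{rem:same}. For the theory $T$ of $G$--sets, they identify it with Loday's map~\eqref{eq:Loday} in~\cite[Thm.~6.1]{BS}.
\end{example}

\end{document}
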